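\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\setenumerate{label=\textup{(\roman*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\poly}{\operatorname{poly}}

\title{Theta series and the inverse theorem on cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manners deduced from the Green--Tao--Ziegler theorem that a bounded function on $\ZZ/N\ZZ$ with large Gowers norm correlates with a nilsequence whose underlying orbit is $N$-periodic. We give a simpler deduction. A nilsequence can be written as a sum over $\ZZ^d$, and making it periodic just adds one more variable of summation. Groups of polynomial sequences and their filtrations are not needed.

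The proof also gives a more precise conclusion: the group is $s$-step nilpotent, and the orbit is $n \mapsto \gamma^{n/N}$ for an element $\gamma$ of the lattice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Green, Tao and Ziegler showed that nilsequences are the only obstructions to Gowers uniformity on an interval $[M] = \{1, \dots, M\}$. We begin with their result and the conventions needed to state it.

A \emph{nilmanifold of degree $s$} will mean a tuple $(G, \Gamma, d_G)$, where $G$ is a connected, simply connected nilpotent Lie group, $\Gamma$ is a lattice, and $d_G$ is a left-invariant Riemannian metric. It comes with a filtration $G = G_0 = G_1 \supseteq \dots \supseteq G_{s+1} = \{\id\}$ by closed connected subgroups, such that $[G_i, G_j] \subseteq G_{i+j}$ and $\Gamma \cap G_j$ is a lattice in $G_j$. A \emph{polynomial map} $p \colon \ZZ \to G$ is a finite product of maps $n \mapsto g^{Q(n)}$, where in each factor $g \in G_j$ and $Q$ is a real polynomial of degree at most $j$, for some $j$.\footnote{This agrees with the definition by discrete derivatives; see \cite[Appendix B]{gtz}. The main theorem does not rely on that equivalence, since \cite{gtz} supplies a map of the form $g_0 g_1^n$ and we produce one of the form $g^n$. We work on $\Gamma \backslash G$, as in \cite{manners}; inversion converts this to the $G/\Gamma$ of \cite{gtz}.} A function $F \colon G \to \CC$ is \emph{automorphic} if $F(\gamma g) = F(g)$ for all $\gamma \in \Gamma$ and $g \in G$, and \emph{$1$-bounded} if $|F| \le 1$.

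\begin{theorem}[{\cite[Conjecture 1.2 and Theorem 1.3]{gtz}}]
\label{thm:gtz}
For $s \ge 1$ and $\delta > 0$ there are constants $c, K > 0$ and a finite set $\cM_{s,\delta}$ of nilmanifolds of degree $s$ with the following property. If $M \ge 1$ and $f \colon [M] \to \CC$ is $1$-bounded with $\|f\|_{U^{s+1}[M]} \ge \delta$, then
\[
  \bigl| \EE_{n \in [M]} f(n) \overline{F(p(n))} \bigr| \ge c
\]
for some $(G, \Gamma, d_G) \in \cM_{s,\delta}$, some polynomial map $p \colon \ZZ \to G$, and some $1$-bounded, $K$-Lipschitz automorphic function $F$.
\end{theorem}

When $f$ lives on $\ZZ/N\ZZ$, one would like the orbit $\Gamma p(n)$ to live there too.

\begin{definition}
A polynomial map $p$ is \emph{$N$-periodic} if $p(n+N)p(n)^{-1} \in \Gamma$ for every $n \in \ZZ$.
\end{definition}

Manners \cite{manners} proved that this can always be arranged. The purpose of this note is to give a simpler proof of his theorem.

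\begin{theorem}[Main theorem]
\label{thm:main}
For $s \ge 1$ and $\delta > 0$ there is a finite set $\cM'_{s,\delta}$ of nilmanifolds of degree $s$ with the following property. If $N$ is any positive integer and $f \colon \ZZ/N\ZZ \to \CC$ is $1$-bounded with $\|f\|_{U^{s+1}(\ZZ/N\ZZ)} \ge \delta$, then one can find
\begin{enumerate}
  \item a nilmanifold $(G, \Gamma, d_G) \in \cM'_{s,\delta}$,
  \item an $N$-periodic polynomial map $p \colon \ZZ \to G$, and
  \item a $1$-bounded, $O_{s,\delta}(1)$-Lipschitz automorphic function $F \colon G \to \CC$
\end{enumerate}
for which $|\EE_{n \in \ZZ/N\ZZ} f(n) \overline{F(p(n))}| \gg_{s,\delta} 1$. In fact one can take the filtration to be the lower central series, and $p(n) = \gamma^{n/N}$ with $\gamma \in \Gamma$.
\end{theorem}

The last sentence is not part of the statement in \cite{manners}. Under a restriction on $N$, the periodic inverse theorem was obtained earlier by Candela and Sisask \cite{candela-sisask} from work of Szegedy \cite{szegedy} and of Antol\'in Camarena and Szegedy \cite{acs}. Candela, Gonz\'alez-S\'anchez and Szegedy have recently extended it to finite abelian groups of bounded rank \cite{cgss-rank}, and then to all finite abelian groups \cite{cgss-jt}. All of these arguments rest on the structure theory of nilspaces. For cyclic groups, the simplest earlier proof we know of is that of Manners.

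That proof localizes $f$ to a short interval, applies Theorem \ref{thm:gtz}, and lifts the resulting nilsequence, times a cutoff, to the group $\poly(\RR, G) \rtimes \RR$. For the lift it draws on \cite[Appendix C]{gtz}: polynomial maps into $G$ form a Lie group, those sending $\ZZ$ into $\Gamma$ form a lattice in it, and shifting the filtration of $G$ gives a filtration of the semi-direct product. This filtration is improper, meaning that its zeroth and first terms differ, and the group may have step greater than $s$.

We keep two of Manners's ideas: to make a cut-off nilsequence periodic, and to do so by translating an extra real variable by $n/N$. Our version of his lifting theorem uses the tent function $\phi(t) = \max(0, 1-|t|)$, which satisfies
\begin{equation}
\label{eq:tent}
  \sum_{k \in \ZZ} \phi(t+k) = 1 \qquad (t \in \RR).
\end{equation}

\begin{theorem}
\label{thm:lift}
For each nilmanifold $(G, \Gamma, d_G)$ of degree $s \ge 1$ there is another, $(\tilde G, \tilde\Gamma, d_{\tilde G})$, of degree $s$ and filtered by its lower central series, with the following property. Let $p \colon \ZZ \to G$ be a polynomial map, let $F$ be a $1$-bounded, $K$-Lipschitz automorphic function on $G$, and let $N$ be a positive integer. Then
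\[
  \sum_{k \in \ZZ} \phi(n/N + k)\, F(p(n + kN)) = \tilde F(\gamma^{n/N}) \qquad (n \in \ZZ)
\]
for some $\gamma \in \tilde\Gamma$ and some $1$-bounded automorphic function $\tilde F$ on $\tilde G$, whose Lipschitz constant is bounded in terms of $K$ and $(G, \Gamma, d_G)$ alone.
\end{theorem}

We prove this by writing the left-hand side as a theta series, that is, as the sum of a compactly supported function over a distorted copy of $\ZZ^{d+1}$. Such a sum is automatically invariant under any change of variables that permutes $\ZZ^{d+1}$, and so we let $\tilde G$ consist of triangular changes of variables. All the theory of $\poly(\RR, G)$ is then replaced by Lemma \ref{lem:triangular}, which is proved by substituting polynomials and rounding their coefficients. The deduction of the main theorem also needs less: it uses no triangle inequality for Gowers norms, and small $N$ is not a separate case.

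The ingredients are not new in themselves. Groups of triangular polynomial maps are studied in \cite{dil, di}, and $\tilde G$ occurs in \cite{cgss-free} as the translation group of a free nilspace. Manners's group can itself be viewed as a group of triangular maps $(t, g) \mapsto (t + a, g\, q(t))$ of $\RR \times G$. Theta series are the classical way to write down functions on the Heisenberg nilmanifold; see \cite{host-kra} for their use in connection with nilsequences.

Besides Theorem \ref{thm:gtz}, we use the Baker--Campbell--Hausdorff formula and two textbook facts about a lattice in a connected, simply connected nilpotent Lie group \cite[Chapter 5]{corwin-greenleaf}. The logarithms of its elements span the Lie algebra, and it meets each term of the lower central series in a lattice.

\section{Deduction of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:lift}]
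Regard $f$ as an $N$-periodic function on $\ZZ$. By definition, $\|f\|_{U^{s+1}[M]}^{2^{s+1}}$ is the average of the multiplicative derivative $\Delta_{h_1} \cdots \Delta_{h_{s+1}} f(x)$ over the integer points $(x,h)$ in the dilate by $M$ of
\[
  \bigl\{ (x,h) \in \RR \times \RR^{s+1} : 0 < x + \omega \cdot h \le 1 \text{ for all } \omega \in \{0,1\}^{s+1} \bigr\}.
\]
This set is bounded and convex with non-empty interior, so those points equidistribute modulo $N$ as $M \to \infty$. Hence $\|f\|_{U^{s+1}[M]} \to \|f\|_{U^{s+1}(\ZZ/N\ZZ)}$.

Let $c, K$ be the constants of Theorem \ref{thm:gtz} for $s$ and $\delta/2$. Choose an integer $L \ge \max(2, 2/c)$ so large that $\|f\|_{U^{s+1}[LN]} \ge \delta/2$. That theorem gives a nilsequence $\psi = F \circ p$ on a member of $\cM_{s,\delta/2}$ with $|\sum_{n \in [LN]} f(n) \overline{\psi(n)}| \ge cLN$.

By \eqref{eq:tent}, the function $n \mapsto \sum_{l=1}^{L-1} \phi(n/N - l)$ on $\ZZ$ lies between $0$ and $1_{[LN]}$ and has sum $(L-1)N$. Therefore
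\[
  \Bigl| \sum_{l=1}^{L-1} \sum_{n \in \ZZ} \phi(n/N - l) f(n) \overline{\psi(n)} \Bigr| \ge cLN - N \ge cLN/2,
\]
and for some $l$ the inner sum has modulus at least $cN/2$. Since $f$ is $N$-periodic, after replacing $p$ by $p(\cdot + lN)$ we have $|\sum_{n \in \ZZ} \phi(n/N) f(n) \overline{F(p(n))}| \ge cN/2$. Grouping the terms by residue class gives
\[
  \Bigl| \EE_{n \in \ZZ/N\ZZ}\, f(n) \sum_{k \in \ZZ} \phi(n/N + k) \overline{F(p(n+kN))} \Bigr| \ge c/2 .
\]
By Theorem \ref{thm:lift}, this says that $|\EE_{n \in \ZZ/N\ZZ} f(n) \overline{\tilde F(\tilde p(n))}| \ge c/2$, where $\tilde p(n) = \gamma^{n/N}$. The map $\tilde p$ is polynomial, and $\tilde p(n+N) \tilde p(n)^{-1} = \gamma \in \tilde\Gamma$. So we may take $\cM'_{s,\delta}$ to consist of one tuple $(\tilde G, \tilde\Gamma, d_{\tilde G})$ for each member of $\cM_{s,\delta/2}$.
\end{proof}

\section{The proof of Theorem \ref{thm:lift}}
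\label{sec:lift}

Let $\fg_j$ be the Lie algebra of $G_j$; it is spanned by $\log(\Gamma \cap G_j)$. Choosing a basis of $\fg_s$ and extending it successively to $\fg_{s-1}, \dots, \fg_1$, we fix a basis $X_1, \dots, X_d \in \log \Gamma$ of $\fg_1$ and integers $1 \le w_1 \le \dots \le w_d \le s$ such that
\[
  \fg_j = \operatorname{span} \{ X_i : w_i \ge j \}.
\]
Put $w_0 = 1$. From now on, degrees of polynomials in $x = (x_0, \dots, x_d)$ are weighted, with $\deg x_i = w_i$.

We write maps of $\RR^{d+1}$ on the right, so that $x \cdot u$ is the image of $x$ under $u$, and $uv$ means $u$ followed by $v$. Call $u$ \emph{triangular} if
\[
  (x \cdot u)_i = x_i + P_i(x_0, \dots, x_{i-1}), \qquad \deg P_i \le w_i \qquad (0 \le i \le d),
\]
for real polynomials $P_i$; in particular $P_0$ is a constant. Let $T$ be the set of triangular maps. Let $T_\ZZ$ consist of those for which all coefficients of the $P_i$ are integers, and $B$ of those for which they all lie in $[0,1]$. Finally, set
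\[
  \tilde G = \{ u \in T : \deg P_i < w_i \text{ for all } i \}, \qquad \tilde\Gamma = \tilde G \cap T_\ZZ .
\]

\begin{lemma}
\label{lem:triangular}
With this notation:
\begin{enumerate}
  \item $T$ is a Lie group and $T_\ZZ$ is a discrete subgroup;
  \item $\tilde G$ is a normal Lie subgroup of $T$, and is connected, simply connected and nilpotent of step at most $s$;
  \item $T = T_\ZZ B$ and $\tilde G = \tilde\Gamma (B \cap \tilde G)$, so $\tilde\Gamma$ is a lattice in $\tilde G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substituting $x_i + P_i$ for each $x_i$ does not raise degrees, so $T$ is closed under composition. Solving for $x_0, x_1, \dots, x_d$ in turn shows that each element has an inverse in $T$. The coefficients of a product or an inverse are integer polynomials in the original coefficients. Using the coefficients as global coordinates on $T$ gives (i).

(ii) In these coordinates $\tilde G$ is a linear subspace. Let $V_j$ be the space of polynomials of degree at most $j$, with $V_{-1} = 0$. The group $T$ acts on $V_s$ by substitution, preserving each $V_j$. The action is faithful because every $x_i$ lies in $V_s$. An element belongs to $\tilde G$ exactly when it changes each variable, and hence each monomial, only by terms of lower degree. So $\tilde G$ is the kernel of the action on $\bigoplus_{j=0}^s V_j / V_{j-1}$, and is a normal subgroup. It acts faithfully on $V_s$ by block unitriangular matrices with $s+1$ diagonal blocks, so its step is at most $s$.

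(iii) Given $u \in T$ and an index $i$, let $Q$ be obtained from $P_i$ by rounding each coefficient down to an integer. The map that subtracts $Q$ from $x_i$ and fixes the other coordinates lies in $T_\ZZ$, and lies in $\tilde\Gamma$ if $u \in \tilde G$. Multiplying $u$ on the left by this map replaces $P_i$ by $P_i - Q$ and leaves $P_0, \dots, P_{i-1}$ unchanged. Doing this for $i = 0, 1, \dots, d$ in turn moves $u$ into the compact set $B$.
\end{proof}

We give $\tilde G$ its lower central series and fix any left-invariant Riemannian metric $d_{\tilde G}$.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
We first encode $p$ as a triangular map. The formula defining $p$ makes sense for real arguments, so we may define $x \cdot u = y$ by $y_0 = x_0$ and
\begin{equation}
\label{eq:u}
  \exp(y_1 X_1 + \dots + y_d X_d) = \exp(x_1 X_1) \cdots \exp(x_d X_d)\, p(N x_0).
\end{equation}
By the Baker--Campbell--Hausdorff formula, the logarithm of the right-hand side is the sum of the terms $x_l X_l$, the terms $Q(Nx_0) \log g$ coming from the factors of $p$, and a linear combination of iterated brackets of these. Each of these terms is, for some $j$, a polynomial of degree at most $j$ times an element of $\fg_j$. The same is true of their brackets, as $[\fg_j, \fg_{j'}] \subseteq \fg_{j+j'}$. Hence $\deg y_i \le w_i$. Moreover, a bracket involving $x_l X_l$ lies in $\fg_{w_l + 1}$, so it contributes to $y_i$ only when $i > l$. Hence $y_i - x_i$ depends only on $x_0, \dots, x_{i-1}$, and $u \in T$.

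Next we encode $F$ as a theta series. For $y \in \RR^{d+1}$ and $g \in T$, put
\[
  \Phi(y) = \phi(y_0) \cdots \phi(y_d)\, F\bigl(\exp(y_1 X_1 + \dots + y_d X_d)\bigr),
  \qquad
  \Theta(g) = \sum_{z \in \ZZ^{d+1}} \Phi(z \cdot g).
\]
The sum is finite because $\Phi$ is supported in $[-1,1]^{d+1}$. Every $v \in T_\ZZ$ permutes $\ZZ^{d+1}$, so $\Theta(vg) = \Theta(g)$. Since $g$ is triangular, summing over $z_d, z_{d-1}, \dots, z_1$ in that order and using \eqref{eq:tent} each time gives
\begin{equation}
\label{eq:unity}
  \sum_{z_1, \dots, z_d \in \ZZ}\ \prod_{i=1}^d \phi\bigl((z \cdot g)_i\bigr) = 1 \qquad \text{for each } z_0 .
\end{equation}
One more use of \eqref{eq:tent}, for the sum over $z_0$, shows that $|\Theta| \le 1$.

Let $\tau^t \in \tilde G$ be the map that adds $t$ to $x_0$, and write $\tau = \tau^1$. When $x_1, \dots, x_d$ are integers, the factors $\exp(x_i X_i)$ in \eqref{eq:u} lie in $\Gamma$. So in every term of $\Theta(\tau^t u)$ with $z_0 = k$, the value of $F$ is $F(p(N(t+k)))$. By \eqref{eq:unity},
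\begin{equation}
\label{eq:theta}
  \Theta(\tau^t u) = \sum_{k \in \ZZ} \phi(t+k)\, F\bigl(p(N(t+k))\bigr).
\end{equation}

Now use Lemma \ref{lem:triangular}(iii) to write $u = v \eps$ with $v \in T_\ZZ$ and $\eps \in B$, and define
\[
  \gamma = v^{-1} \tau v, \qquad \tilde F(g) = \Theta(g \eps) \quad (g \in \tilde G).
\]
The function $\tilde F$ is $1$-bounded and automorphic. As $\tilde G$ is normal, $\gamma$ lies in $\tilde\Gamma$ and $\gamma^t = v^{-1} \tau^t v$ for all real $t$. Thus
\[
  \tilde F(\gamma^t) = \Theta(v^{-1} \tau^t v \eps) = \Theta(\tau^t u),
\]
and \eqref{eq:theta} with $t = n/N$ is the identity we want.

Finally we bound the Lipschitz constant, with implied constants depending only on the nilmanifold. On the cube $[-1,1]^{d+1}$ the function $\Phi$ is a product of $1$-bounded Lipschitz functions, and it vanishes off the interior of the cube, so it is $O(1+K)$-Lipschitz. Since $|\tilde F| \le 1$, we need only compare points at distance at most $1$. Translating by $\tilde\Gamma$, we may assume that both lie in the compact set $C$ of points of $\tilde G$ within distance $1$ of $B \cap \tilde G$. For $g \in C$, the term $\Phi(z \cdot g\eps)$ vanishes unless $z$ lies in the fixed compact set $[-1,1]^{d+1} \cdot B^{-1} C^{-1}$, which contains $O(1)$ integer points. For each such $z$ the map $(g, \eps) \mapsto z \cdot g \eps$ is smooth, hence $O(1)$-Lipschitz on $C \times B$. So $\tilde F$ is $O(1+K)$-Lipschitz.
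\end{proof}

\section{An example}

For illustration we run the construction on the example of \cite[Section 4]{manners}, the quadratic phase $e(\alpha n^2)$, where $e(\theta) = e^{2\pi i \theta}$. Here $s = 2$, $G = G_2 = \RR$, $\Gamma = \ZZ$, $p(n) = \alpha n^2$ and $F = e$. We take $X_1 = 1$, and the two variables have weights $w_0 = 1$ and $w_1 = 2$. The elements of $\tilde G$ are the maps
\[
  [a,b,c] \colon (x_0, x_1) \mapsto (x_0 + a,\ x_1 + b x_0 + c),
\]
and $[a,b,c]\,[a',b',c'] = [a+a',\, b+b',\, c+c'+ab']$. So $\tilde G$ is the Heisenberg group, and $\tilde\Gamma$ is its group of integer points.

The map $u$ adds $\alpha N^2 x_0^2$ to $x_1$. Write $\alpha N^2 = m + \beta$ with $m \in \ZZ$ and $0 \le \beta < 1$. Then $v$ adds $m x_0^2$ to $x_1$ and $\eps$ adds $\beta x_0^2$, which gives
\[
  \gamma^t = [t,\, 2mt,\, mt^2], \qquad
  \tilde F([a,b,c]) = \sum_{k \in \ZZ} \phi(a+k)\, e\bigl(c + bk + \beta (a+k)^2\bigr).
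\]
Since $mt^2 + 2mtk \equiv m(t+k)^2 \pmod 1$, we find that
\[
  \tilde F(\gamma^{n/N}) = \sum_{k \in \ZZ} \phi(n/N + k)\, e\bigl(\alpha (n + kN)^2\bigr),
\]
as Theorem \ref{thm:lift} asserts. The integer $m$, which may be very large, enters only through the lattice element $\gamma$, while $\tilde F$ depends only on the bounded parameter $\beta$.

When $\beta = 0$, the orbit $\gamma^{n/N}$ is the one that Manners writes down by hand. His general construction gives a $3$-step group in this case, from which the Heisenberg group has to be extracted. The construction of Section \ref{sec:lift} gives the Heisenberg group directly, for every real $\alpha$.

\end{document}
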